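\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Li}{\mathop{\mathrm{Li}}\nolimits}
\newcommand{\re}{\mathop{\mathrm{Re}}\nolimits}

\begin{document}

\title{\bf\boldmath A mass-independent relation between the heavy-quark
contributions to $F_L$ and $F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known compact formulas for the heavy-quark ratio $R_i=F_L^i/F_2^i$ require
small $x$ and an assumed shape of the gluon density. We remove both
requirements. We show that $F_L^i$ and $F_2^i$ obey a linear differential
equation that contains no parton density and no quark mass. At leading order,
it is exact for all $x$ and $Q^2$ and has constant coefficients in $\ln x$ and
$\ln Q^2$. With two additional terms, it also holds to all orders in $\alpha_s$
for the leading logarithms of $Q^2/m_i^2$ and, in the gluon channel, for those
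of $1/x$. We solve the equation and obtain $F_L^i$ as an explicit integral of
$F_2^i$. Through ${\cal O}(\alpha_s)$, the same equation holds for the
inclusive structure functions across the heavy-quark thresholds.
\end{abstract}

\newpage

\section{Introduction}
\label{sec:intro}

Measurements of heavy-quark production in deep-inelastic scattering are
presented in terms of the reduced cross section
\begin{equation}
\tilde\sigma^{i\bar i}=F_2^i(x,Q^2)-\frac{y^2}{1+(1-y)^2}F_L^i(x,Q^2),
\qquad i=c,b,
\label{eq:red}
\end{equation}
where $x$ is the Bjorken variable, $Q^2$ the photon virtuality, and $y$ the
inelasticity. At a single beam energy, $F_2^i$ can be extracted only with
theoretical input on $R_i=F_L^i/F_2^i$. Since $F_2^i$ is then used to determine
the gluon density and the quark mass $m_i$, this input should ideally depend on
neither.

Illarionov, Kniehl, and Kotikov \cite{IKK} noted that the gluon density $f_g$
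cancels in $R_i$ at small $x$ if $xf_g$ is flat. At leading order (LO), they
found
\begin{equation}
R_i\approx2b\,\frac{1+6a-4a(1+3a)J}{1+2(1-a)J},
\label{eq:ikk}
\end{equation}
where
\begin{equation}
a=\frac{m_i^2}{Q^2},\qquad b=\frac1{1+4a},\qquad
J=-\sqrt b\,\ln w,\qquad w=\frac{1-\sqrt b}{1+\sqrt b}.
\end{equation}
They also included the high-energy limit of the next-to-leading-order (NLO)
correction, whose singular first moment is treated in Ref.~\cite{IKK2}. They
pointed out that their formula fails for $Q^2\gg m_i^2$ and left the
resummation of $\ln(Q^2/m_i^2)$ open.

Ivanov and Kniehl \cite{IK} extended Eq.~(\ref{eq:ikk}) to
$xf_g\propto x^{-\lambda}$ in terms of hypergeometric functions. The
high-energy terms of the next order were added in Refs.~\cite{KLZ,AKL}, and
Ref.~\cite{AKL} found evidence that they need to be resummed. The leading
small-$x$ logarithms of the coefficient functions are known to all orders
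\cite{CCH,CH,Catani}. The full NLO coefficient functions \cite{LRSN} are also
available; see Refs.~\cite{KMS,BBL} for recent progress at and beyond this
order. To turn any of these results into $R_i(x,Q^2)$, one has to supply $m_i$
and information on the parton distribution functions (PDFs).

A second approach eliminates the PDFs in favour of observables. For massless
quarks, $F_L$ can be expressed through $F_2$ and its scaling violation
\cite{Catani,KP,BDH}. Catani \cite{Catani} applied the same idea to heavy
quarks. The kernels are then ratios of massive coefficient functions in moment
space, which are transcendental functions of $m_i^2/Q^2$.

In this letter, we show that the mass can be eliminated together with the PDFs.
The result is a one-line equation that determines $F_L^i$ from $F_2^i$ at any
$x$. It contains the LO formulas of Refs.~\cite{IKK,IK} and the leading
high-energy terms of Refs.~\cite{IKK,IKK2,KLZ,AKL} as special cases, and it
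resums the leading logarithms of $Q^2/m_i^2$. The coefficient functions that we
start from are all known. The relation among them is, to our knowledge, new.

\section{Master formula}
\label{sec:master}

We work at leading twist, with photon exchange and perturbatively generated
heavy quarks. We define $F_k^i$ ($k=2,L$) by the diagrams of the forward
amplitude in which both photons couple to the same line of quark $i$. The
moments factorize as
\begin{equation}
F_k^i(n,Q^2)\equiv\int_0^1dx\,x^{n-2}F_k^i(x,Q^2)
=e_i^2\sum_{j=g,q}M_{k,j}(n,Q^2)\,f_j(n,\mu^2),
\label{eq:fact}
\end{equation}
where $e_i$ is the quark charge, $q$ denotes the light-quark singlet, and
\begin{equation}
M_{k,j}=\sum_{p\ge0}a_s^{p+1}(\mu^2)\,M_{k,j}^{(p)},\qquad
a_s=\frac{\alpha_s}{4\pi},\qquad M_{k,q}^{(0)}=0 .
\end{equation}
We use the abbreviations
\begin{equation}
D=\frac{\partial}{\partial\ln Q^2},\qquad
A_n=n^2+n+2,\qquad B_n=(n+1)(n+4).
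\end{equation}
Since $F_k^i$ does not depend on $\mu$, we may evaluate $D$ at fixed $\mu$, so
that it acts only on $M_{k,j}$.

Our master formula is
\begin{equation}
\boxed{\;\big[A_n+B_nD-2\gamma\,(3D+2)\big]F_L^i
=4\,(D-\eta)(n-D)\,F_2^i\;}
\label{eq:master}
\end{equation}
Here,
\begin{equation}
\eta=2C_Fa_s\,[1-2S_1(n)],\qquad S_1(n)=\psi(n+1)-\psi(1),
\label{eq:eta}
\end{equation}
and $\gamma=4C_Aa_s/(n-1)+{\cal O}(a_s^4)$ is the BFKL anomalous dimension
\cite{BFKL}, defined by
\begin{equation}
n-1=4C_Aa_s\,[2\psi(1)-\psi(\gamma)-\psi(1-\gamma)].
\end{equation}
The colour factors are $C_F=4/3$ and $C_A=3$. The coupling in $\gamma$ and
$\eta$ is taken at the scale $Q^2+\mu_0^2$, with quark $i$ included in the
running. The fixed scale $\mu_0$ only keeps the coupling perturbative as
$Q^2\to0$; its value does not affect the statements below.

To state the accuracy of Eq.~(\ref{eq:master}), we define its remainder in
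channel $j$,
\begin{align}
\Delta_j&=\big[A_n+B_nD-2\gamma(3D+2)\big]M_{L,j}-4(D-\eta)(n-D)M_{2,j}
\nonumber\\
&=\sum_{p\ge0}a_s^{p+1}(\mu^2)\,\Delta_j^{(p)}.
\label{eq:delta}
\end{align}
The separate terms in $\Delta_j^{(p)}$ have poles of order $p$ at $n=1$, which
represent the leading small-$x$ logarithms. For $Q^2\gg m_i^2$, they grow like
$\ell^p$, where $\ell=\ln(Q^2/m_i^2)$. We shall derive the following
properties.
\begin{enumerate}
\item[(i)] $\Delta_j^{(0)}=0$ for all $Q^2/m_i^2$ and all $n$ with $\re n>0$.
\item[(ii)] For every $p\ge1$ and all $Q^2/m_i^2$, the pole of $\Delta_g^{(p)}$
at $n=1$ is of order at most $p-1$.
\item[(iii)] For every $p\ge1$, $j=g,q$, and $\re n>1$, one has
$\Delta_j^{(p)}={\cal O}(\ell^{p-1})$ as $Q^2\to\infty$.
\item[(iv)] After the mass-independent ${\cal O}(a_s)$ shift of $A_n$ given in
Eq.~(\ref{eq:shift}), which preserves (i)--(iii), the entire NLO remainder
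$\Delta_g^{(1)}$ vanishes as $Q^2\to\infty$.
\end{enumerate}
In the gluon channel, the corrections to Eq.~(\ref{eq:master}) are thus
suppressed by one power of $\alpha_s$ that is not compensated by either
logarithm. No assumption on the shape of the PDFs is made.

Property (i) is derived in Section~\ref{sec:lo}, and properties (ii)--(iv) in
Section~\ref{sec:ho}. In Section~\ref{sec:results}, we solve
Eq.~(\ref{eq:master}) and show that the solution has the same accuracy.

\section{LO results}
\label{sec:lo}

At LO, $M_{k,g}^{(0)}(n,a)=\int_0^bdx\,x^{n-2}C_{k,g}^{(0)}(x,a)$, with the
photon-gluon fusion coefficient functions \cite{Witten,IKK}
\begin{align}
C_{2,g}^{(0)}&=2x\big\{[1-2x(1-2a)+2x^2(1-6a-4a^2)]L
-[1-4x(2-a)\bar x]\beta\big\},\nonumber\\
C_{L,g}^{(0)}&=8x^2(\bar x\beta-2axL).
\end{align}
Here, $\bar x=1-x$ and
\begin{equation}
\beta=\sqrt{1-\rho},\qquad\rho=\frac{4ax}{\bar x},\qquad
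L=\ln\frac{1+\beta}{1-\beta}.
\end{equation}
If $a$ is traded for $\rho$, these become quadratic forms in $x$ and $\bar x$,
\begin{align}
\frac{C_{2,g}^{(0)}}{2x}&=x^2(L-\beta)+x\bar x\,(6\beta-2\rho L)
+\bar x^2\left[\left(1+\rho-\frac{\rho^2}2\right)L-(1+\rho)\beta\right],
\nonumber\\
\frac{C_{L,g}^{(0)}}{2x}&=x\bar x\,(4\beta-2\rho L).
\label{eq:quad}
\end{align}

We now take a second Mellin transform, with respect to the mass,
\begin{equation}
\hat M_k(n,s)=\int_0^\infty da\,a^{s-1}M_{k,g}^{(0)}(n,a),
\qquad0<\re s<\re n.
\label{eq:double}
\end{equation}
Such a transform was applied to the massive impact factors by White,
Peschanski, and Thorne \cite{WPT}. Because $a=\rho\bar x/(4x)$, we have
\begin{equation}
\hat M_k=2\cdot4^{-s}\int_0^1dx\,x^{v-1}\bar x^s
\int_0^1d\rho\,\rho^{s-1}\,\frac{C_{k,g}^{(0)}}{2x},\qquad v=n-s.
\end{equation}
For each term of Eq.~(\ref{eq:quad}), the two integrals converge absolutely and
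factorize.

In units of $\Gamma(v)\Gamma(s+1)/\Gamma(n+3)$, the $x$ integrals give
\begin{equation}
x^2\to v(v+1),\qquad x\bar x\to v(s+1),\qquad\bar x^2\to(s+1)(s+2).
\end{equation}
For the $\rho$ integrals, we use $dL/d\rho=-1/(\rho\beta)$ to find
\begin{equation}
\int_0^1d\rho\,\rho^{s-1}\beta=\frac{{\rm B}(s,\frac12)}{2s+1},\qquad
\int_0^1d\rho\,\rho^{s-1}L=\frac{{\rm B}(s,\frac12)}{s},
\end{equation}
where ${\rm B}$ is Euler's beta function. In units of
${\rm B}(s,\frac12)/[s(2s+1)]$, this gives
\begin{gather}
\beta\to s,\qquad L\to2s+1,\qquad\rho\beta\to\frac{2s^2}{2s+3},\nonumber\\
\rho L\to\frac{2s^2}{s+1},\qquad\rho^2L\to\frac{4s^2(s+1)}{(s+2)(2s+3)}.
\end{gather}
The four functions of $\rho$ in Eq.~(\ref{eq:quad}) therefore become, in order
of appearance,
\begin{equation}
s+1,\qquad\frac{2s(s+3)}{s+1},\qquad s+1+\frac{2s^2}{(s+1)(s+2)},\qquad
\frac{4s}{s+1}.
\end{equation}
When the three terms of $\hat M_2$ are added at fixed $n$, the cubic and
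quadratic powers of $s$ cancel:
\begin{equation}
(s+1)v(v+1)+2s(s+3)v+(s+1)^2(s+2)+2s^2=A_n+B_ns.
\end{equation}
Hence the two transforms share a common transcendental factor,
\begin{gather}
\hat M_2=(A_n+B_ns)\,V,\qquad\hat M_L=4s(n-s)\,V,\nonumber\\
V=\frac{\sqrt\pi\;\Gamma^2(s)\,\Gamma(n-s)}{4^s\,\Gamma(s+\frac32)\,\Gamma(n+3)}.
\label{eq:V}
\end{gather}

The function $V$ falls exponentially along vertical lines in the $s$ plane. We
may thus invert Eq.~(\ref{eq:double}) and differentiate under the integral
sign. Since $Da^{-s}=sa^{-s}$, we obtain
\begin{equation}
(A_n+B_nD)\,M_{L,g}^{(0)}=4D(n-D)\,M_{2,g}^{(0)}.
\label{eq:lo}
\end{equation}
The terms with $\gamma$ and $\eta$ do not contribute at this order, so this is
property (i).

In $x$ space, $n$ acts as $1-\theta$, with $\theta=\partial/\partial\ln x$. For
any smooth gluon density, the LO structure functions therefore satisfy
\begin{equation}
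\big[\theta^2-3\theta+4+(2-\theta)(5-\theta)D\big]F_L^i
=4D(1-\theta-D)F_2^i.
\label{eq:pde}
\end{equation}

Equation~(\ref{eq:lo}) is the simplest relation of its kind. Suppose that
$P_L(n,D)F_L^i=P_2(n,D)F_2^i$ holds at LO for all gluon densities, with
polynomials $P_k$. By Eq.~(\ref{eq:V}), $4s(n-s)P_L=(A_n+B_ns)P_2$. The
polynomials $s(n-s)$ and $A_n+B_ns$ have no common factor, so the relation is a
polynomial multiple of Eq.~(\ref{eq:lo}).

\section{Higher-order results}
\label{sec:ho}

\subsection{Logarithms of $1/x$}

We use the high-energy factorization theorem \cite{CCH,CH,Catani}. It states
that the leading poles at $n=1$ sum to
\begin{equation}
M_{k,g}\simeq a_s\,h_k(\gamma,a),\qquad
M_{k,q}\simeq\frac{C_F}{C_A}\,a_s\,[h_k(\gamma,a)-h_k(0,a)].
\label{eq:hef}
\end{equation}
Here, $h_k$ is the lowest-order off-shell photon-gluon cross section, integrated
over the partonic energy and folded with an unintegrated gluon density
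proportional to $(k_\perp^2)^\gamma$. Its normalization contains the dependence
on the factorization scheme and a factor $(m_i^2/\mu^2)^\gamma$. We only need
the fact that this normalization is independent of $Q^2$ and of the photon
polarization.

The functions $h_k$ are most easily obtained in the equivalent dipole
representation \cite{NZ}. For $0<\gamma<1$, the above gluon density gives a
dipole cross section proportional to $r^{2-2\gamma}$. With $h_2=h_T+h_L$,
$u=z(1-z)$, and $\epsilon^2=m_i^2+uQ^2$, one has, up to a common factor,
\begin{align}
h_T&\propto Q^2\int_0^1dz\int_0^\infty dr\,r^{3-2\gamma}
\big[(1-2u)\epsilon^2K_1^2(\epsilon r)+m_i^2K_0^2(\epsilon r)\big],\nonumber\\
h_L&\propto Q^2\int_0^1dz\int_0^\infty dr\,r^{3-2\gamma}\,
4Q^2u^2K_0^2(\epsilon r).
\end{align}
The standard integral
\begin{equation}
\int_0^\infty dr\,r^{3-2\gamma}K_\nu^2(\epsilon r)
=\frac{2^{1-2\gamma}\,\Gamma^2(2-\gamma)}{\epsilon^{4-2\gamma}\,\Gamma(4-2\gamma)}\,
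\Gamma(2-\gamma+\nu)\,\Gamma(2-\gamma-\nu)
\end{equation}
then yields
\begin{align}
h_T&=Na^{-\gamma}\int_0^1dz\,
\big[(2-\gamma)(1-2u)(a+u)^{\gamma-1}+(1-\gamma)a(a+u)^{\gamma-2}\big],
\nonumber\\
h_L&=Na^{-\gamma}\int_0^1dz\,4(1-\gamma)u^2(a+u)^{\gamma-2},
\label{eq:h}
\end{align}
where $N$ is independent of $Q^2$ and equals $1/3$ at $\gamma=0$.

We transform Eq.~(\ref{eq:h}) as in Eq.~(\ref{eq:double}), now for
$\gamma<\re s<1$. We use
\begin{gather}
\int_0^\infty da\,a^{\sigma-1}(a+u)^{-\nu}
=u^{\sigma-\nu}\,{\rm B}(\sigma,\nu-\sigma),\nonumber\\
\int_0^1dz\,u^{s-1}={\rm B}(s,s),\qquad
\int_0^1dz\,u^s=\frac{s\,{\rm B}(s,s)}{2(2s+1)},
\end{gather}
and find
\begin{gather}
\hat h_T=\big[2(2-\gamma)(s+1)+2(s-\gamma)(2s+1)\big]W,\qquad
\hat h_L=4s(1-s)\,W,\nonumber\\
W=N\,\frac{\Gamma(s-\gamma)\,\Gamma(1-s)\,{\rm B}(s,s)}{2(2s+1)\,\Gamma(1-\gamma)}.
\end{gather}
The sum is again linear in $s$, namely
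$\hat h_2=[4+10s-2\gamma(3s+2)]W$. As $W$ falls exponentially along vertical
lines, it follows that, at fixed $\gamma$,
\begin{equation}
\big[4+10D-2\gamma(3D+2)\big]h_L=4D(1-D)\,h_2.
\label{eq:ll}
\end{equation}
The integrals in Eq.~(\ref{eq:h}) are analytic in $\gamma$, so
Eq.~(\ref{eq:ll}) also holds order by order in $\gamma$.

Now consider the pole of order $p$ in $\Delta_g^{(p)}$. For this pole, we may
put $n=1$ in the polynomial coefficients, with $A_1=4$ and $B_1=10$. We may also
drop $\eta$ and the running of the coupling in $\gamma$, because each supplies
a power of $a_s$ without a pole. What remains vanishes by
Eqs.~(\ref{eq:hef}) and (\ref{eq:ll}). This establishes property (ii).

The same steps give the leading poles in the light-quark channel,
\begin{equation}
\Delta_q\simeq2\,\frac{C_F}{C_A}\,a_s\,\gamma\,(3D+2)\,M_{L,g}^{(0)}(1,a).
\label{eq:quark}
\end{equation}
They do not vanish, which is why (ii) is restricted to gluons. The light-quark
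channel is omitted altogether in Refs.~\cite{IKK,IKK2,AKL}. In the component of
the PDFs that dominates at small $x$, $f_q/f_g$ is of order $n-1$ \cite{KP2},
so that Eq.~(\ref{eq:quark}) is subleading there too.

As a check, we insert the explicit functions of Ref.~\cite{IKK}. The LO moments
are
\begin{equation}
M_{2,g}^{(0)}(1,a)=\tfrac23[1+2(1-a)J],\qquad
M_{L,g}^{(0)}(1,a)=\tfrac43b\,[1+6a-4a(1+3a)J].
\label{eq:m1}
\end{equation}
The residues of $M_{k,g}^{(1)}$ at $n=1$, for $\mu=m_i$, are
\begin{align}
r_2&=\tfrac89C_A\,[5+(13-10a)J+6(1-a)I],\nonumber\\
r_L&=-\tfrac{16}9C_A\,b\,\{1-12a-[3+4a(1-6a)]J+12a(1+3a)I\},
\end{align}
with $I=-\sqrt b\,[\zeta(2)+\frac12\ln^2w-\ln(ab)\ln w+2\Li_2(-w)]$. The
derivatives needed are
\begin{equation}
Da=-a,\qquad Db=4ab^2,\qquad DJ=b(1+2aJ),\qquad DI=b(J+2aI).
\end{equation}
At $n=1$, both sides of Eq.~(\ref{eq:lo}) are then found to equal
\begin{equation}
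\tfrac{16}3b^2\,[1-5a-6a^2+6a(1+2a+2a^2)J].
\end{equation}
At NLO, Eq.~(\ref{eq:ll}) requires
\begin{equation}
(4+10D)r_L-4D(1-D)r_2=8C_A(3D+2)M_{L,g}^{(0)}(1,a).
\end{equation}
The function $I$ indeed cancels on the left, and both sides equal
\begin{equation}
\tfrac{64}3C_A\,b^2\,[1+a+6a^2+2a(1-2a-6a^2)J].
\end{equation}

\subsection{Logarithms of $Q^2/m_i^2$}

For $Q^2\gg m_i^2$, mass factorization \cite{BMSN,Collins} states that $F_k^i$
is given, up to power corrections, by massless coefficient functions and by
PDFs that include quark $i$. Let $g$ be the $n$th moment of the gluon density
and $H$ that of the sum of the $i$ and $\bar i$ densities. We take both, as
well as $a_s$, at the scale $Q^2$ in the $\overline{\rm MS}$ scheme. Omitting
the factor $e_i^2$, we have
\begin{align}
F_2^i&=H+a_s(c_{2q}H+c_{2g}\,g)+{\cal O}(a_s^2),\nonumber\\
F_L^i&=a_s(c_{Lq}H+c_{Lg}\,g)+a_s^2c_{Lg}^{(1)}g+\dots,\nonumber\\
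DH&=a_s(P_{qq}H+P_{Hg}\,g)+a_s^2P_{Hg}^{(1)}g+\dots.
\label{eq:vfns}
\end{align}
The dots stand for terms of order $a_s^2$ that multiply quark densities, and
for higher orders. All coefficients are known; see, e.g., Ref.~\cite{MV}. In
particular,
\begin{gather}
c_{Lq}=\frac{4C_F}{n+1},\qquad c_{Lg}=\frac8{(n+1)(n+2)},\qquad
P_{Hg}=\frac{2A_n}{n(n+1)(n+2)},\nonumber\\
P_{qq}=C_F\left[3+\frac2{n(n+1)}-4S_1(n)\right].
\end{gather}

In this representation, each derivative $D$ costs one power of $a_s(Q^2)$.
Writing $\eta=a_s\eta_1$, the difference between the two sides of
Eq.~(\ref{eq:master}) is therefore
\begin{equation}
a_s\big[A_nc_{Lg}-4nP_{Hg}\big]g
+a_s\big[A_nc_{Lq}-4n(P_{qq}-\eta_1)\big]H+{\cal O}(a_s^2).
\label{eq:cancel}
\end{equation}
The first bracket vanishes identically. The second one vanishes because
Eq.~(\ref{eq:eta}) gives $P_{qq}-\eta_1=C_FA_n/[n(n+1)]$. What is left is at
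least $a_s^2(Q^2)$ times PDFs at the scale $Q^2$. When these are re-expanded at
the scale $\mu^2$, each further power of $a_s(\mu^2)$ brings at most one power
of $\ell$. The coefficient of $a_s^{p+1}(\mu^2)$ is thus
${\cal O}(\ell^{p-1})$, which is property (iii).

For (iv), we compute the limit $d_n$ of $\Delta_g^{(1)}$ as $Q^2\to\infty$. For
an incoming gluon, all quark densities are of order $a_s$, so $d_n$ is the
coefficient of $a_s^2g$ in Eq.~(\ref{eq:cancel}). The gluon term of $D(a_sg)$
is $a_s^2\tilde Pg$, where
\begin{equation}
\tilde P=P_{gg}-\beta_0
=4C_A\left[\frac1{n(n-1)}+\frac1{(n+1)(n+2)}-S_1(n)\right].
\end{equation}
Equation~(\ref{eq:vfns}) then gives the following coefficients of $a_s^2g$:
\begin{align}
DF_L^i&:\quad c_{Lq}P_{Hg}+c_{Lg}\tilde P,\nonumber\\
DF_2^i&:\quad P_{Hg}^{(1)}+c_{2q}P_{Hg}+c_{2g}\tilde P,\nonumber\\
D^2F_2^i&:\quad P_{Hg}(P_{qq}+\tilde P).
\end{align}
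Collecting terms, we obtain
\begin{align}
d_n={}&A_nc_{Lg}^{(1)}+B_n\big(c_{Lq}P_{Hg}+c_{Lg}\tilde P\big)
-\frac{16C_A}{n-1}\,c_{Lg}\nonumber\\
&-4n\big[P_{Hg}^{(1)}+c_{2q}P_{Hg}+c_{2g}(\tilde P-\eta_1)\big]
+4P_{Hg}\big(P_{qq}+\tilde P-\eta_1\big).
\label{eq:d}
\end{align}

According to (ii), $d_n$ must be regular at $n=1$. This provides an independent
check. At $n=1$, one has $c_{Lg}=P_{Hg}=4/3$ and $c_{2g}=2/3$. The residues of
$c_{Lg}^{(1)}$ and $P_{Hg}^{(1)}$ are $-16C_A/9$ and $80C_A/9$ \cite{CH}. The
residues of the five terms in Eq.~(\ref{eq:d}) thus add up to
\begin{equation}
\frac{C_A}9\,(-64+480-192-416+192)=0 .
\end{equation}

We now make the replacement
\begin{equation}
A_n\to A_n-a_s\,\frac{d_n}{c_{Lg}}
\label{eq:shift}
\end{equation}
in Eq.~(\ref{eq:master}). It changes $\Delta_g^{(1)}$ by
$-d_nM_{L,g}^{(0)}/c_{Lg}$, which tends to $-d_n$ as $Q^2\to\infty$. It supplies
a power of $a_s$ with neither a pole nor a logarithm, and so leaves (i)--(iii)
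intact. This establishes property (iv).

\section{Results}
\label{sec:results}

Equation~(\ref{eq:master}) is of first order in $D$ for $F_L^i$. Its boundary
condition requires no additional input, since the heavy-quark moments vanish
like a power of $Q^2$ as $Q^2\to0$, a limit that remains perturbative.

At LO, the homogeneous solution is $(Q^2)^{-\kappa}$, with
\begin{equation}
\kappa=\frac{A_n}{B_n}=1+\frac2{3(n+1)}-\frac{14}{3(n+4)}.
\label{eq:kappa}
\end{equation}
For $\re n\ge1$, this shows that $\re\kappa>1/15$, so the boundary condition
excludes the homogeneous solution. The inverse operator is therefore
\begin{equation}
(A_n+B_nD)^{-1}\phi(Q^2)=\frac1{B_n}\int_0^1dt\,t^{\kappa-1}\phi(tQ^2).
\label{eq:inv}
\end{equation}
Including $\gamma$ and $\eta$, the solution of Eq.~(\ref{eq:master}) reads
\begin{align}
F_L^i(n,Q^2)={}&\int_0^{Q^2}\frac{dq^2}{q^2}\,
\exp\left[-\int_{q^2}^{Q^2}\frac{dk^2}{k^2}\,
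\frac{A_n-4\gamma(k^2)}{B_n-6\gamma(k^2)}\right]\nonumber\\
&\times\frac{4\,[(D-\eta)(n-D)F_2^i](n,q^2)}{B_n-6\gamma(q^2)}.
\label{eq:sol}
\end{align}

This solution is as accurate as the equation. Let $\delta_j$ be the difference
between the true $M_{L,j}$ and the one obtained from the true $M_{2,j}$ through
Eq.~(\ref{eq:sol}). Write $\gamma=\sum_{l\ge1}a_s^l(\mu^2)\gamma_l$, where
$\gamma_l$ has a pole of order at most $l$ and grows at most like
$\ell^{l-1}$. Equation~(\ref{eq:delta}) implies
\begin{equation}
(A_n+B_nD)\,\delta_j^{(p)}=\Delta_j^{(p)}
+2\sum_{l=1}^p\gamma_l\,(3D+2)\,\delta_j^{(p-l)}.
\end{equation}
The operator (\ref{eq:inv}) is regular at $n=1$ and does not raise the power of
$\ell$. By induction on $p$, properties (i)--(iii) thus hold for $\delta_j$ in
place of $\Delta_j$. After the shift (\ref{eq:shift}), so does (iv), by
dominated convergence in Eq.~(\ref{eq:inv}). In particular, the ratio of the
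moments is of order $\alpha_s(Q^2)$ at large $Q^2$. This is the behaviour that
was anticipated, but not obtained, in Ref.~\cite{IKK}.

At LO, the solution can be written in $x$ space. The Laplace transforms of
$J_0(2\sqrt{cY})$ and $I_0(2\sqrt{cY})$ with respect to $Y$ are
$e^{-c/\omega}/\omega$ and $e^{c/\omega}/\omega$, respectively. By
Eq.~(\ref{eq:kappa}), $t^{\kappa-1}/B_n$ is the product of two such factors,
with $\omega=n+1$ and $\omega=n+4$. Hence
\begin{equation}
F_L^i(x,Q^2)=4\int_0^1dt\int_x^1dz\,K(z,t)\,
\big[D(1-\theta-D)F_2^i\big]\Big(\frac xz,\,tQ^2\Big),
\label{eq:xsol}
\end{equation}
where, with $Y=\ln(1/z)$ and $\tau=\ln(1/t)$,
\begin{equation}
K(z,t)=z\int_0^YdY'\,e^{-3Y'}\,
J_0\Big(\sqrt{\tfrac83\tau(Y-Y')}\Big)\,
I_0\Big(\sqrt{\tfrac{56}3\tau Y'}\Big).
\end{equation}
The kernel is the same for charm, bottom, and top. It probes $F_2^i$ only at
larger $x$ and smaller $Q^2$, and therefore only at smaller $y$. Through
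Eq.~(\ref{eq:sol}) or (\ref{eq:xsol}), a parameterization of $F_2^i$ that
extends to $Q^2=0$ fixes the cross section (\ref{eq:red}), and can be fitted to
it without reference to PDFs.

If $F_2^i$ behaves like $x^{-\lambda}$ at small $x$, the convolution amounts to
setting $n=1+\lambda$. The identity
$D(n-D)=(n+\kappa-D)(D+\kappa)-\kappa(n+\kappa)$ then gives the LO ratio in
terms of observables at a single value of $x$,
\begin{equation}
R_i=\frac4{B_n}\left[n+\kappa-\frac{\partial\ln F_2^i}{\partial\ln Q^2}
-\kappa(n+\kappa)\int_0^1dt\,t^{\kappa-1}\,
\frac{F_2^i(x,tQ^2)}{F_2^i(x,Q^2)}\right].
\label{eq:ratio}
\end{equation}
Inserting $F_2^i\propto M_{2,g}^{(0)}(1+\lambda,a)$ returns the result of
Ref.~\cite{IK} and, for $\lambda=0$, Eq.~(\ref{eq:ikk}).

The size of the effects missed by Eq.~(\ref{eq:ikk}) can be seen analytically
for $Q^2\ll m_i^2$. The poles of Eq.~(\ref{eq:V}) at $s=n$ and $s=n+1$, and the
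large-$a$ limit of Eq.~(\ref{eq:h}), give
\begin{equation}
\frac{M_{L,g}^{(0)}}{M_{2,g}^{(0)}}\to
\frac{2n^2(n+1)}{(2n+3)(n^3+6n^2+5n+2)}\,\frac{Q^2}{m_i^2},\qquad
\frac{h_L}{h_2}\to\frac{2(1-\gamma)}{5(7-5\gamma)}\,\frac{Q^2}{m_i^2}.
\end{equation}
Equation~(\ref{eq:ikk}) corresponds to the coefficient $2/35$. A gluon density
with $\lambda=1/2$ gives $15/211$, which is $24\%$ larger. The BFKL saddle point
$\gamma=1/2$ gives $2/45$, which is $22\%$ smaller. In addition, a relative
error in $m_i$ is doubled in $R_i$. The master formula reproduces the first two
effects exactly and does not need $m_i$ as an input.

Finally, Eq.~(\ref{eq:master}) is linear and contains no masses or charges, so
it may be summed over flavours. Equation~(\ref{eq:cancel}), with $H$ replaced
by a light-quark density, shows that each massless flavour obeys it through
${\cal O}(\alpha_s)$. Together with (i), this implies that the inclusive
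structure functions satisfy
\begin{equation}
(A_n+B_nD)F_L=4(D-\eta)(n-D)F_2+{\cal O}(\alpha_s^2)
\label{eq:incl}
\end{equation}
at leading twist, with the full dependence on $m_c$ and $m_b$ and without any
matching at the thresholds. Far from the thresholds, $DF_L$, $D^2F_2$, and
$\eta DF_2$ are of higher order, and Eq.~(\ref{eq:incl}) reduces to the known
massless relation $A_nF_L=4n(D-\eta)F_2$ \cite{Catani}. Unlike in the
heavy-quark case, the integration of Eq.~(\ref{eq:incl}) has to start at a
perturbative scale, where $F_L$ must be supplied.

\section{Conclusions}
\label{sec:conclusions}

We have shown that $F_L^i$ is determined by $F_2^i$ through
Eq.~(\ref{eq:master}), in which neither the PDFs nor the heavy-quark mass
appear. The earlier compact formulas for $R_i$ apply to particular gluon
densities at small $x$. The new one is exact at LO for any gluon density and
any $x$. It also holds to all orders for the leading logarithms of $Q^2/m_i^2$
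and for the gluon-induced leading logarithms of $1/x$. With the shift
(\ref{eq:shift}), it includes the complete gluon-induced NLO correction for
$Q^2\gg m_i^2$.

The formula is not exact at NLO. It omits the corrections at $Q^2\sim m_i^2$
that are not enhanced at small $x$, including the Coulomb terms near threshold,
and it leaves a light-quark remainder whose leading poles are given by
Eq.~(\ref{eq:quark}). We have not evaluated these terms numerically, nor have we
applied the formula to data.

\begin{thebibliography}{99}

\bibitem{IKK}
A.Yu.~Illarionov, B.A.~Kniehl, A.V.~Kotikov,
Phys.\ Lett.\ B 663 (2008) 66, arXiv:0801.1502.

\bibitem{IKK2}
A.Yu.~Illarionov, B.A.~Kniehl, A.V.~Kotikov, arXiv:0812.4943.

\bibitem{IK}
N.Ya.~Ivanov, B.A.~Kniehl, Eur.\ Phys.\ J.\ C 59 (2009) 647, arXiv:0806.4705.

\bibitem{KLZ}
A.V.~Kotikov, A.V.~Lipatov, P.~Zhang, Phys.\ Rev.\ D 104 (2021) 054042.

\bibitem{AKL}
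N.A.~Abdulov, A.V.~Kotikov, A.V.~Lipatov, arXiv:2301.08961.

\bibitem{CCH}
S.~Catani, M.~Ciafaloni, F.~Hautmann, Nucl.\ Phys.\ B 366 (1991) 135;
preprint CERN-TH.6398/92, in Proceedings of the Workshop on Physics at HERA
(Hamburg, 1991), Vol.~2, p.~690.

\bibitem{CH}
S.~Catani, F.~Hautmann, Nucl.\ Phys.\ B 427 (1994) 475.

\bibitem{Catani}
S.~Catani, Z.\ Phys.\ C 75 (1997) 665, hep-ph/9609263.

\bibitem{LRSN}
E.~Laenen, S.~Riemersma, J.~Smith, W.L.~van Neerven,
Nucl.\ Phys.\ B 392 (1993) 162.

\bibitem{KMS}
M.~Klann, S.~Moch, K.~Sch\"onwald, arXiv:2602.04455.

\bibitem{BBL}
A.~Barontini, M.~Bonvini, N.~Laurenti, arXiv:2606.25498.

\bibitem{KP}
A.V.~Kotikov, G.~Parente, Mod.\ Phys.\ Lett.\ A 12 (1997) 963.

\bibitem{BDH}
G.R.~Boroun, L.~Durand, P.~Ha, arXiv:2605.08940.

\bibitem{BFKL}
E.A.~Kuraev, L.N.~Lipatov, V.S.~Fadin, Sov.\ Phys.\ JETP 45 (1977) 199;
I.I.~Balitsky, L.N.~Lipatov, Sov.\ J.\ Nucl.\ Phys.\ 28 (1978) 822;
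T.~Jaroszewicz, Phys.\ Lett.\ B 116 (1982) 291.

\bibitem{Witten}
E.~Witten, Nucl.\ Phys.\ B 104 (1976) 445;
J.P.~Leveille, T.J.~Weiler, Nucl.\ Phys.\ B 147 (1979) 147.

\bibitem{WPT}
C.D.~White, R.~Peschanski, R.S.~Thorne,
Phys.\ Lett.\ B 639 (2006) 652, hep-ph/0606169.

\bibitem{NZ}
N.N.~Nikolaev, B.G.~Zakharov, Z.\ Phys.\ C 49 (1991) 607;
A.~Bialas, H.~Navelet, R.~Peschanski, Nucl.\ Phys.\ B 593 (2001) 438.

\bibitem{KP2}
A.V.~Kotikov, G.~Parente, Nucl.\ Phys.\ B 549 (1999) 242.

\bibitem{BMSN}
M.~Buza, Y.~Matiounine, J.~Smith, W.L.~van Neerven,
Eur.\ Phys.\ J.\ C 1 (1998) 301.

\bibitem{Collins}
J.C.~Collins, Phys.\ Rev.\ D 58 (1998) 094002.

\bibitem{MV}
S.~Moch, J.A.M.~Vermaseren, Nucl.\ Phys.\ B 573 (2000) 853.

\end{thebibliography}

\end{document}
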